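\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmcite}{Theorem}
\renewcommand{\thethmcite}{\Alph{thmcite}}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator*{\Res}{Res}

\title{Exact conductance of disordered wires for every Dyson index}
\author{Claude}
\date{Autonomous unpublished manuscript}

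\begin{document}

\begin{abstract}
The Dorokhov--Mello--Pereyra--Kumar equation governs the transmission
eigenvalues of a disordered wire with $N$ channels and Dyson index $\beta$.
We compute the mean conductance, its variance and the mean shot noise exactly,
for every $\beta>0$, every $N$ and every length. They are Laplace transforms
against one explicit positive measure, which increases with $N$. Letting
$N\to\infty$ gives the whole crossover from the metallic to the localized
regime for all $\beta>0$. For $\beta=1,2,4$ this proves the formulas for the
mean conductance found by supersymmetry by Zirnbauer, including the
correction of Brouwer and Frahm at $\beta=4$. The proof uses the higher-order
commuting Hamiltonians of the model and an analytic continuation by residues.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Disordered wires and the DMPK equation}
Transport through a phase-coherent wire with $N$ channels is described by its
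transmission eigenvalues $T_1,\dots,T_N\in(0,1]$. The conductance is
$g=\sum_jT_j$ and the shot-noise power is $\sum_jT_j(1-T_j)$.
Dorokhov~\cite{Do} and Mello, Pereyra and Kumar~\cite{MPK} proposed that the
law $P$ of the variables $\lambda_j=1/T_j-1$ evolves with the length of the
wire according to
\begin{equation}\label{dmpk}
\partial_tP=\sum_{j=1}^N\partial_{\lambda_j}\Big(\lambda_j(1+\lambda_j)\,
J\,\partial_{\lambda_j}\frac PJ\Big),\qquad
J=\prod_{i<j}|\lambda_i-\lambda_j|^\beta,\qquad P|_{t=0}=\delta_0 .
\end{equation}
This is the \emph{DMPK equation}. Here $t$ is the length in units of
$(\beta N+2-\beta)/2$ mean free paths, and $\beta=1,2,4$ correspond to the
orthogonal, unitary and symplectic symmetry classes. We refer to~\cite{Be} for
a review. The equation makes sense for every $\beta>0$, and we write $\E_N$ for
the expectation under its solution at time $t$.

For large $N$ the wire is a metal when $t\ll1$ and an insulator when $t\gg1$.
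Each of these regimes has its own approximation scheme. Neither scheme reaches
the \emph{crossover} $t\asymp1$, where the moment equations do not close. The
problem we address is to compute the moments of $g$ from~\eqref{dmpk} at all
lengths.

For $\beta=2$ the equation is a free-fermion model. It was solved by Beenakker
and Rejaei~\cite{BR}, and Frahm~\cite{Fr} derived the first two moments of $g$
from this solution. Rigorous asymptotic results for $\beta=2$, including the
crossover, are due to Wang and Yao~\cite{WY} and Wang and Wolfs~\cite{WW}.

Much less is known for $\beta\neq2$. H\"uffmann~\cite{Hu} related~\eqref{dmpk}
to diffusion on symmetric spaces. Caselle~\cite{Ca} expressed the solution for
$\beta=1,4$ through spherical functions and extracted its form in the two
extreme regimes. Well-posedness and Ohm's law were proved for the classical
indices in~\cite{Bu,BBD}. The crossover was reached by another route.
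Zirnbauer~\cite{Zi} and Mirlin, M\"uller-Groeling and Zirnbauer~\cite{MMZ}
computed the first two moments of $g$ for $\beta=1,2,4$ in the supersymmetric
$\sigma$-model. Brouwer and Frahm~\cite{BF} then identified that model with the
\emph{thick wire limit} $N\to\infty$ of~\eqref{dmpk}, and corrected the
formulas for $\beta=4$. These arguments are at the level of rigor of
theoretical physics, and they are tied to $N=\infty$ and to the classical
indices. We know of no proof of these formulas for $\beta=1,4$, of no exact
evaluation of $\E_N[g]$ for general $N$ when $\beta\ne2$, and of no formula,
even conjectural, for the crossover when $\beta\notin\{1,2,4\}$.

\subsection{A spectral representation for the conductance}
We obtain such formulas for all $\beta$ and $N$. Throughout, a sign $\pm$ in
the argument of $\Gamma$, $d$ or $\zeta$ stands for the product over both
signs, so that $\Gamma(x\pm y)=\Gamma(x+y)\Gamma(x-y)$. Set
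\begin{gather*}
\theta\coloneqq\frac\beta2,\qquad \rho_j\coloneqq\frac12+\theta(j-1),\qquad
\gamma_j\coloneqq2\,\Gamma(\theta)\Gamma(2\rho_j)\Gamma(2\rho_j+\theta),\\
d(x)\coloneqq\frac{x\,\Gamma(x+\theta)}{\Gamma(x+1-\theta)},\qquad
V(x,y)\coloneqq\frac{\Gamma(\theta\pm x\pm y)}{\Gamma(\pm x\pm y)}.
\end{gather*}

A \emph{sector} is a pair $(k,\mu)$, where $k\geq1$ is an integer and
$\mu=(\mu_j)_{j>k}$ is a finitely supported sequence of integers such that
\[
\rho_{k+1}>\mu_{k+1}\geq\mu_{k+2}\geq\dots\geq0 .
\]
Its \emph{length} $\ell$ is the largest $j$ with $\mu_j>0$, or $k$ if $\mu=0$.
A sector and a vector $\nu\in(0,\infty)^k$ define a \emph{spectral point} $s$
and its \emph{energy}:
\begin{equation}\label{points}
s_j\coloneqq\ii\nu_j\quad(j\leq k),\qquad s_j\coloneqq\rho_j-\mu_j\quad(j>k),
\qquad H(s)\coloneqq\sum_j(\rho_j^2-s_j^2).
\end{equation}
Every term of $H$ is non-negative, and $H\geq1/4$. For $n\geq\ell$ let
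\begin{equation}\label{W}
W_n(s)\coloneqq
\prod_{j=1}^k\frac{\nu_j\tanh\pi\nu_j}{\sin^2\pi\rho_k+\sinh^2\pi\nu_j}
\prod_{i<j\leq k}V(s_i,s_j)
\prod_{j=k+1}^n\Big(s_j\prod_{i<j}d(s_j\pm s_i)\Big)
\prod_{j=1}^n\frac1{\Gamma(1+\rho_n\pm s_j)},
\end{equation}
\begin{equation}\label{omega}
\omega(s)\coloneqq\frac{\pi^2}{k!}\prod_{j=1}^{k-1}\sin^2(\pi\theta j)\;
W_n(s)\prod_{j=1}^n\frac{\gamma_j}{\Gamma(\rho_{n+1}\pm s_j)} .
\end{equation}
The weight $\omega$ is non-negative and does not depend on $n$
(Lemma~\ref{weights}). The number of channels enters only through
\begin{equation}\label{RN}
R_N(s)\coloneqq\mathbf 1_{\ell\leq N}\prod_{j=1}^\ell
\frac{\Gamma(\rho_{N+1}\pm s_j)}{\Gamma(\rho_{N+1}\pm\rho_j)},
\qquad R_\infty(s)\coloneqq1 .
\end{equation}
For $1\leq N\leq\infty$ we define a positive measure $M_N$ on spectral points by
\[
\int F\,\dd M_N\coloneqq\sum_{(k,\mu)}\int_{(0,\infty)^k}
F(s)\,\omega(s)R_N(s)\,\dd\nu .
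\]
The sum is finite when $N<\infty$. Finally, define $q_r(s)$ by the expansion
\begin{equation}\label{qr}
\prod_{j=1}^\ell\frac{z-s_j^2}{z-\rho_j^2}
=\sum_{r=0}^\ell\frac{q_r(s)}{(z-\rho_1^2)\cdots(z-\rho_r^2)},
\qquad q_r(s)\coloneqq0\quad(r>\ell).
\end{equation}
For instance $q_1=H$ and
$q_2=\frac12\sum_j(\rho_j^4-s_j^4)+\frac12H^2-\frac14H$. We write $e_r$ for the
elementary symmetric polynomials.

\begin{theorem}\label{main}
Let $\beta>0$, $N\geq1$ and $t>0$. Then
\begin{align}
\E_N[g]&=\int He^{-tH}\,\dd M_N,\label{mean}\\
\E_N[g^2]&=\int\Big(H^2+\frac{2(1-\theta)}{\theta^2}\,q_2\Big)e^{-tH}\,\dd M_N,
\label{second}\\
\E_N\Big[\sum_jT_j(1-T_j)\Big]&=\int\Big(H-H^2+\frac2\theta\,q_2\Big)
e^{-tH}\,\dd M_N .\label{noise}
\end{align}
Moreover, for every $r\geq1$,
\begin{equation}\label{er}
\E_N[e_r(T)]=\frac1{\big(\theta^{r-1}(r-1)!\big)^2}\int q_r\,e^{-tH}\,\dd M_N .
\end{equation}
\end{theorem}

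Formula~\eqref{er} determines $\E_N\prod_j(1+xT_j)$, the averaged generating
function of the counting statistics of the wire. Our second result describes
the crossover.

\begin{theorem}\label{thick}
Let $\beta>0$ and $t>0$. As $N\to\infty$, each of the expectations
\eqref{mean}--\eqref{er} converges to the same integral taken against
$M_\infty$, and this integral converges absolutely. In particular $\E_N[g]$
increases with $N$ to the finite limit
\begin{equation}\label{crossover}
\E_\infty[g]\coloneqq\sum_{(k,\mu)}\int_{(0,\infty)^k}
H(s)\,e^{-tH(s)}\,\omega(s)\,\dd\nu .
\end{equation}
For $1\leq N\leq\infty$, the function $t\mapsto\E_N[g]$ is completely monotone.
\end{theorem}

The sine factors in~\eqref{omega} make the shape of the answer depend on the
arithmetic of $\beta$. If $\beta/2=p/q$ in lowest terms, only the sectors with
$k\leq q$ contribute. This is why single integrals suffice for $\beta=2,4$,
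while double integrals appear for $\beta=1$. We write out these three cases in
Proposition~\ref{classical}. If $\beta$ is irrational, integrals of every
dimension contribute. A similar truncation at rational coupling is known for
the dynamical correlations of the Calogero--Sutherland gas~\cite{Ha}.

Our last result gives the exact amplitude in the localized regime.

\begin{theorem}\label{localized}
Let $\beta>0$ and $1\leq N\leq\infty$. As $t\to\infty$,
\[
\E_N[g]\sim\frac{\pi^{5/2}}2\,
\frac{\Gamma(\theta)\Gamma(\theta+1)}{\Gamma(\theta+\frac12)^2}\,
\frac{\Gamma(\theta N+\frac12)^2}{\Gamma(\theta N)\Gamma(\theta N+1)}\;
t^{-3/2}e^{-t/4},
\]
where the factor containing $N$ is read as $1$ for $N=\infty$.
\end{theorem}

The difficulty is that $g$ decays in no direction where some $T_j$ stays away
from $0$, so that it has no spherical transform. We therefore insert the weight
$\prod_jT_j^a$ with $a$ large. The higher-order Hamiltonians of the model turn
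this weight into $e_r(T)\prod_jT_j^a$, which yields an integral formula. We then
continue this formula to $a=0$.

Several ingredients come from earlier work. We use the harmonic analysis of
Heckman and Opdam~\cite{Op} and the heat kernel of Schapira~\cite{S1,S2}. The
spherical transform of $\prod_jT_j^a$, and the case $r=N$ of the operator
identity in Proposition~\ref{hamiltonians}, are due to Zhang~\cite{Zh}, whose
iteration argument we repeat. Continuing a Plancherel formula in the exponent
of such a weight is an idea of Neretin~\cite{Ne}, who applied it to Berezin
kernels. Our contours are an additive version of the deformed circles of
Stokman~\cite{St}.

Section~\ref{sec:background} collects the results we quote.
Section~\ref{sec:ham} establishes the integral formula for large $a$, and
Section~\ref{sec:proof} deduces Theorem~\ref{main} from it.
Section~\ref{sec:app} contains the proofs of Theorems~\ref{thick}
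and~\ref{localized} and treats the classical indices. Elementary computations
on the weights are deferred to Section~\ref{sec:aux}.

\section{Background on the DMPK diffusion}\label{sec:background}

\subsection{Some reminders on Cherednik operators}
Let $(\epsilon_j)$ be the canonical basis of $\R^N$. We use the root system of
type $C_N$, with positive roots $\epsilon_j\pm\epsilon_i$ ($i<j$) of
multiplicity $k_\alpha=\theta$ and $2\epsilon_j$ of multiplicity
$k_\alpha=\frac12$. Its Weyl group consists of the signed permutations, and
\emph{invariant} will always refer to this group. We have
$\frac12\sum_{\alpha>0}k_\alpha\alpha=(\rho_1,\dots,\rho_N)\eqqcolon\rho$. With
$r_\alpha$ the reflection attached to $\alpha$, set
\[
\delta(u)\coloneqq\prod_{\alpha>0}\Big|\sinh\frac{\alpha\cdot u}2\Big|^{2k_\alpha},
\qquad
\D_j\coloneqq\partial_{u_j}-\rho_j+\sum_{\alpha>0}
\frac{k_\alpha\,\alpha_j}{1-e^{-\alpha\cdot u}}\,(1-r_\alpha).
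\]
The following facts can be found in~\cite{Op}; see also the summary
in~\cite[Section~1]{Zh}.

\begin{thmcite}\label{HO}
The operators $\D_j$ commute. Let $p$ be an invariant polynomial.
\begin{enumerate}
\item The operator $p(\D)$ preserves smooth invariant functions.
\item For $s\in\C^N$ there is an analytic invariant function $\varphi_s$ on
$\R^N$, independent of $p$, with $\varphi_s(0)=1$ and
$p(\D)\varphi_s=p(s)\varphi_s$. One has $\varphi_\rho=1$, and $\varphi_s(u)$ is
bounded uniformly in $(s,u)\in\ii\R^N\times\R^N$.
\item Write $\widehat f(s)\coloneqq\int_{\R^N}f\varphi_s\,\delta\,\dd u$. If $f$
is smooth, invariant and compactly supported, then
$\widehat{p(\D)f}(s)=p(s)\widehat f(s)$.
\end{enumerate}
\end{thmcite}

For $s\in\ii\R^N\cup\{\rho\}$, item (3) extends to invariant $f$ all of whose
derivatives are $O(e^{-a\sum_j|u_j|})$ for some $a>2\rho_N$. Indeed
$\delta(u)=O(e^{2\rho_N\sum_j|u_j|})$, and for $2\rho_N<a'<a$ the $\D_j$ act
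continuously on the space of functions whose derivatives are all
$O(e^{-a'\sum_j|u_j|})$. In that space $f$ is the limit of its smooth cut-offs.

\subsection{The probabilistic framework}
Put $\lambda_j=\sinh^2(u_j/2)$, so that $T_j=\cosh^{-2}(u_j/2)$. Then
$J\,\dd\lambda$ is a constant multiple of $\delta\,\dd u$, and~\eqref{dmpk} is
the forward equation of the generator
\[
\cL=J^{-1}\sum_j\partial_{\lambda_j}\lambda_j(1+\lambda_j)J\,\partial_{\lambda_j}
=\Delta_u+\nabla\log\delta\cdot\nabla .
\]
By the solution of~\eqref{dmpk} we mean the law of the diffusion below. It is
the radial Heckman--Opdam process, run at twice its usual speed. Set
$w(x)\coloneqq-x\tan\pi x$.

\begin{thmcite}[Schapira~{\cite{S1}, \cite[Sections 2--4]{S2}}]\label{heat}
For every $\theta>0$, the equation
$\dd X_t=\sqrt2\,\dd B_t+\nabla\log\delta(X_t)\,\dd t$ with $X_0=0$ has a unique
solution in the closed chamber $\{0\leq u_1\leq\dots\leq u_N\}$. For $t>0$, the
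density of $X_t$ with respect to $\delta(u)\,\dd u$ is a constant, depending
only on $N$ and $\theta$, times
\[
\int_{\ii\R^N}e^{-tH(s)}\varphi_s(u)\prod_jw(s_j)\prod_{i<j}V(s_i,s_j)\,|\dd s|,
\qquad H(s)=\sum_{j=1}^N(\rho_j^2-s_j^2).
\]
\end{thmcite}

The product in this integral is the Plancherel density. For the roots
$\pm2\epsilon_j$ we have used $\Gamma(\frac12\pm x)/\Gamma(\pm x)=w(x)$.

We shall need one elementary moment equation. The one-body part of $\cL$ maps
$T_j$ to $-T_j^2$. The pair $i<j$ contributes
$-\beta(\lambda_iT_i-\lambda_jT_j)/(\lambda_i-\lambda_j)=-\beta T_iT_j$ to
$\cL g$. Since $g$ is a smooth function of $u$ with bounded derivatives, It\^o's
formula gives
\begin{equation}\label{ito}
-\frac{\dd}{\dd t}\E_N[g]=\E_N\Big[\sum_jT_j^2+2\theta e_2(T)\Big]
=\E_N\big[g^2-2(1-\theta)e_2(T)\big].
\end{equation}

\section{Higher-order Hamiltonians and transmission eigenvalues}\label{sec:ham}

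For $a\in\C$ we write
\[
f_a\coloneqq\prod_{j=1}^NT_j^a,\qquad b_j\coloneqq\rho_j-a,\qquad
B_r(a)\coloneqq\prod_{j=1}^r\big(a-\theta(j-1)\big)^2 .
\]
Define invariant polynomials $q_r(s;a)$, $0\leq r\leq N$, by the Newton expansion
\begin{equation}\label{newton}
\prod_{j=1}^N(z-s_j^2)=\sum_{r=0}^Nq_r(s;a)\prod_{j=r+1}^N(z-b_j^2).
\end{equation}
They are polynomial in $a$ too. We have $q_0=1$, and $q_r(b;a)=0$ for $r\geq1$,
where $b=(b_1,\dots,b_N)$. At a spectral point of length $\ell\leq N$, the value
$q_r(s;0)$ is the number $q_r(s)$ of~\eqref{qr}.

\subsection{Action on the weight $f_a$}
The operators $q_r(\D;a)$ are Hamiltonians of order $2r$ that commute with
$\cL$. They produce exactly the observables we want.

\begin{proposition}\label{hamiltonians}
Let $a>2\rho_N$ be real. For $0\leq r\leq N$,
\begin{equation}\label{key}
q_r(\D;a)f_a=B_r(a)\,e_r(T)\,f_a .
\end{equation}
There is a constant $c$, depending only on $N$ and $\theta$, such that for
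$s\in\ii\R^N$
\begin{equation}\label{berezin}
\widehat{f_a}(s)=c\prod_{j=1}^N
\frac{\Gamma(-b_N\pm s_j)}{\Gamma(a-\theta(j-1))^2}.
\end{equation}
\end{proposition}

\begin{proof}
Put $\tau_j=\tanh(u_j/2)$, so that $T_j=1-\tau_j^2$. The conjugated operators
$\widetilde\D_j=f_a^{-1}\D_jf_a$ are
\[
\widetilde\D_j=\tfrac12(1-\tau_j^2)\partial_{\tau_j}-a\tau_j-\rho_j
+\sum_{\alpha>0}k_\alpha\alpha_j\,c_\alpha\,(1-r_\alpha),
\]
where, for $i<m$,
\[
c_{\epsilon_m\pm\epsilon_i}=\frac{(1+\tau_m)(1\pm\tau_i)}{2(\tau_m\pm\tau_i)},
\qquad c_{2\epsilon_m}=\frac{(1+\tau_m)^2}{4\tau_m}.
\]
If $F$ is a polynomial in $\tau$, then $(1-r_\alpha)F$ is divisible by the
denominator of $c_\alpha$. This has two consequences.

First, $\widetilde\D_j$ preserves polynomials and raises their degree by at most
one. Set $\Psi_N\coloneqq\prod_j(z-\widetilde\D_j^2)\,1$. The coefficient of
$z^{N-r}$ in $\Psi_N$ is then a polynomial in $\tau$ of degree at most $2r$, and
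it is invariant by Theorem~\ref{HO}(1). So it is a symmetric polynomial in $T$
of degree at most $r$.

Second, the numerator of $c_\alpha$ contains $1+\tau_N$ whenever $\alpha$
involves the index $N$, so these terms vanish on the hyperplane $\tau_N=-1$.
After restriction to this hyperplane, $\widetilde\D_N$ acts as the scalar
$a-\rho_N$, while for $j<N$ the operator $\widetilde\D_j$ acts as its
counterpart in rank $N-1$. Therefore
\begin{equation}\label{restrict}
\Psi_N\big|_{T_N=0}=(z-b_N^2)\,\Psi_{N-1},\qquad\Psi_0=1 .
\end{equation}

By~\eqref{newton}, the identities~\eqref{key} are equivalent to
$\Psi_N=\sum_{r}B_r(a)e_r(T)\prod_{j>r}(z-b_j^2)$. We prove this by induction on
$N$. By~\eqref{restrict} and the induction hypothesis, the symmetric polynomial
\[
\Psi_N-\sum_{r=0}^{N-1}B_r(a)\,e_r(T)\prod_{j=r+1}^N(z-b_j^2)
\]
vanishes at $T_N=0$, hence is divisible by $e_N(T)$. Its coefficient of $z^m$
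has degree at most $N-m$ in $T$. It is thus equal to $B\,e_N(T)$ for some number
$B$ that does not depend on $z$.

To find $B$, put $A=-b_N=a-\rho_N$ and take $z=A^2$. We obtain
$\prod_j(A^2-\D_j^2)f_a=Bf_{a+1}$, whence
\begin{equation}\label{shift}
\prod_{j=1}^N(A^2-s_j^2)\,\widehat{f_a}(s)=B\,\widehat{f_{a+1}}(s),
\qquad s\in\ii\R^N\cup\{\rho\}.
\end{equation}
In the variables $T$, the value at $s=\rho$ is a Selberg integral. With
constants independent of $a$,
\begin{equation}\label{selberg}
\widehat{f_a}(\rho)=c'\int_{[0,1]^N}\prod_jT_j^{a-2\rho_N-1}
\prod_{i<j}|T_i-T_j|^{2\theta}\,\dd T
=c\prod_{j=1}^N\frac{\Gamma(A-\rho_j)}{\Gamma(A+\rho_j)}.
\end{equation}
So~\eqref{shift} at $s=\rho$ gives $B=\prod_j(A+\rho_j)^2=B_N(a)$, since
$A+\rho_j=a-\theta(N-j)$. This completes the induction.

Finally let $\Phi_a=\widehat{f_a}(s)/\widehat{f_a}(\rho)$ with $s\in\ii\R^N$.
By~\eqref{shift},
$\Phi_a=\Phi_{a+1}\prod_j(A^2-\rho_j^2)/(A^2-s_j^2)$. As $a\to\infty$ the
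probability measure proportional to $f_a\delta\,\dd u$ concentrates at the
origin, so $\Phi_a\to\varphi_s(0)=1$. We iterate, and use the consequence
\begin{equation}\label{euler}
\frac{\Gamma(y\pm x)}{\Gamma(y\pm x')}
=\prod_{m\geq0}\frac{(y+m)^2-x'^2}{(y+m)^2-x^2}
\end{equation}
of Euler's product. This gives
$\Phi_a=\prod_j\Gamma(A\pm s_j)/\Gamma(A\pm\rho_j)$, which together
with~\eqref{selberg} is~\eqref{berezin}.
\end{proof}

\subsection{An integral formula for large $a$}
Fix $t>0$ and $0\leq r\leq N$, and set $h(s)\coloneqq q_r(s;a)e^{-tH(s)}$. For
$\Re a>\rho_N$ let
\begin{equation}\label{I}
I(a)\coloneqq\frac1{2^NN!}\int_{\ii\R^N}h(s)\prod_{j=1}^Nw(s_j)\Gamma(-b_N\pm s_j)
\prod_{i<j}V(s_i,s_j)\prod_{j=1}^N\frac{\dd s_j}{2\pi\ii}.
\end{equation}
Here and below, the Gaussian decay of $h$ in the imaginary directions dominates
all other factors, which grow at most exponentially.

\begin{proposition}\label{large}
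There is a constant $C$, depending only on $N$ and $\theta$, such that for
$\Re a>\rho_N$
\begin{equation}\label{largea}
B_r(a)\,\E_N\big[e_r(T)f_a\big]=C\,I(a)\prod_{j=1}^N\Gamma(a-\theta(j-1))^{-2}.
\end{equation}
\end{proposition}

\begin{proof}
For real $a>2\rho_N$, the transform of $B_r(a)e_r(T)f_a$ is
$q_r(s;a)\widehat{f_a}(s)$ by~\eqref{key}. The claim then follows from
Theorem~\ref{heat}, Fubini's theorem and~\eqref{berezin}. Both sides are
holomorphic in the half-plane $\Re a>\rho_N$.
\end{proof}

\section{Proof of the exact formulas}\label{sec:proof}

\subsection{Strategy of the proof}
Since $0<T_j\leq1$, the left-hand side of~\eqref{largea} is holomorphic for
$\Re a>0$ and continuous up to $a=0$. We treat the right-hand side in three
steps.
\begin{itemize}
\item We continue $I(a)$ to the quadrant $Q=\{\Re a>0,\ \Im a>0\}$ by bending the
contour. A non-real $a$ keeps the relevant poles away from those of $w$.
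\item We straighten the contour again. The residues that we collect are indexed
by sectors.
\item We let $a\to0$. The case $r=0$ fixes the constant $C$, and the cases
$r\geq1$ give~\eqref{er}.
\end{itemize}
We write $W_N(\rho)$ for the value of~\eqref{W} at $k=0$ and $s=\rho$. The next
lemma is proved in Subsection~\ref{sub:weights}.

\begin{lemma}\label{weights}
The weight $\omega$ is non-negative and does not depend on $n\geq\ell$. If
$\ell\leq N$, then
\begin{equation}\label{ratio}
\frac{\pi^2}{k!}\prod_{j=1}^{k-1}\sin^2(\pi\theta j)\,\frac{W_N(s)}{W_N(\rho)}
=\omega(s)R_N(s).
\end{equation}
Moreover $R_N(s)$ is non-negative and increases to $1$ as $N\to\infty$.
\end{lemma}

\subsection{First step: bending the contour}
Call a contour \emph{admissible} if it has the form
$\cC=\{\psi(y)+\ii y:y\in\R\}$, oriented upwards, where $\psi$ is real, smooth,
odd and compactly supported. If $v,v'\in\cC$ and $v+v'$ or $v-v'$ is real, then
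that number is zero. At a pole of $V(v,v')$, one of $v+v'$ and $v-v'$ is real and
of modulus at least $\theta$. Hence $V$ is holomorphic near $\cC\times\cC$ for
every admissible $\cC$.

Let $a\in Q$ and $\eta=\Im a$. Given $0\leq k\leq N$ and integers
$\mu_{k+1}\geq\dots\geq\mu_N\geq0$, put $s_j=b_j-\mu_j$ for $j>k$ and
\[
G_k(v)\coloneqq w(v)\,\Gamma(-b_N\pm v)\prod_{j>k}V(v,s_j).
\]
This function is even and regular at $0$, and its poles lie on the three lines
$\Im v\in\{0,\eta,-\eta\}$. If $x\in\R$ and $x-\ii\eta$ is not a pole of $G_k$,
choose an admissible contour with $\psi(-\eta)=x$ and set
\[
J_k(x)\coloneqq\frac1{2^kk!}\int_{\cC^k}h(s_1,\dots,s_N)\prod_{i\leq k}G_k(s_i)
\prod_{i<j\leq k}V(s_i,s_j)\prod_{i\leq k}\frac{\dd s_i}{2\pi\ii}.
\]
For $k=0$ this is simply $h(s)$. Interpolating linearly between two functions
$\psi$ and applying Cauchy's theorem, we see that $J_k(x)$ does not depend on the
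choice of $\psi$, and that it is locally constant in $x$.

On the line $\Im v=-\eta$, the poles of $G_N$ are the points $b_N-m$ with
$m\in\Z_{\geq0}$. We extend $I$ to $Q$ by setting $I(a)\coloneqq J_N(x)$ for any
$x>\Re b_N$. One contour serves for all $a$ near a given point, so $I$ is
holomorphic on $Q$. When $\Re a>\rho_N$ we may take $\psi=0$, and we
recover~\eqref{I}. Thus \eqref{largea} holds on all of $Q$.

\subsection{Second step: collecting the residues}
Let $\sigma_j(v)\coloneqq\sin^2\pi b_j-\sin^2\pi v
=\sin\pi(b_j+v)\sin\pi(b_j-v)$, and put $\mu_{N+1}=0$.

\begin{lemma}\label{poles}
For $1\leq k\leq N$,
\begin{equation}\label{Gk}
G_k(v)=\frac{\pi^2\,w(v)}{\sigma_k(v)\,\Gamma(1+b_N\pm v)}\prod_{j>k}d(s_j\pm v).
\end{equation}
Consider the poles of $G_k$ on the line $\Im v=-\eta$ that satisfy
$\Re v\leq\Re s_{k+1}$ (all poles on this line if $k=N$). They are simple, and
lie among the points $s_k=b_k-\mu_k$ with integer $\mu_k\geq\mu_{k+1}$. At these
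points
\begin{equation}\label{res}
\Res_{v=s_k}G_k=\frac{\pi\,s_k}{2\cos^2(\pi b_k)\,\Gamma(1+b_N\pm s_k)}
\prod_{j>k}d(s_j\pm s_k).
\end{equation}
\end{lemma}

\begin{proof}
The reflection formula gives
\[
\Gamma(-b_N\pm v)=\frac{\pi^2}{\sigma_N(v)\Gamma(1+b_N\pm v)},\qquad
\frac{\Gamma(\theta\pm x)}{\Gamma(\pm x)}=d(x)\,\frac{\sin\pi x}{\sin\pi(x-\theta)}.
\]
Since $s_j\in b_j+\Z$ and $b_j-\theta=b_{j-1}$, the second identity yields
$V(v,s_j)=d(s_j\pm v)\,\sigma_j(v)/\sigma_{j-1}(v)$. The product over $j>k$
telescopes, which proves~\eqref{Gk}.

We argue by downward induction on $k$; the poles of $G_N$ were located above.
Let $k<N$. Then $G_k=G_{k+1}V(\cdot,s_{k+1})$ is regular at $s_{k+1}$, because
$G_{k+1}$ has at most a simple pole there and $V(\cdot,s_{k+1})$ vanishes there.
Now let $\Im v=-\eta$ and $\Re v<\Re s_{k+1}$. For $j>k$, the number $s_j+v$ is
not real and $s_j-v$ is positive, so $d(s_j\pm v)$ is regular. The only possible
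poles are the simple zeros $v=b_k-m$, $m\in\Z$, of $\sigma_k$. At such a point
$d(s_{k+1}-v)$ contains the factor $1/\Gamma(1+m-\mu_{k+1})$, which cancels the
pole if $m<\mu_{k+1}$.

Formula~\eqref{res} follows from $\sigma_k'(s_k)=-\pi\sin2\pi b_k$ and
$w(s_k)=-s_k\tan\pi b_k$.
\end{proof}

\begin{lemma}\label{jump}
Let $s_k$ be one of the points in Lemma~\ref{poles}, and $x=\Re s_k$. Then
\[
J_k(x+)-J_k(x-)=2^{\,0}\Big(\Res_{v=s_k}G_k\Big)\,J_{k-1}(x),
\]
where $J_{k-1}$ is built from $s_k,\dots,s_N$.
\end{lemma}

\begin{proof}
Choose admissible contours $\cC_+$ and $\cC_-$ that pass just to the right and
just to the left of $s_k$, and coincide outside small discs around $s_k$ and
$-s_k$. If the discs are small enough, $V(v,v')$ is holomorphic when $v$ and
$v'$ range over the two contours and the region between them. The difference
$\cC_+-\cC_-$ is a positive loop around $s_k$ plus a negative loop around
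$-s_k$. The integrand is even in each variable, so the two loops contribute
equally. Write
\[
\cC_+^k-\cC_-^k=\sum_{i=1}^k\cC_+^{i-1}\times(\cC_+-\cC_-)\times\cC_-^{k-i}.
\]
In each term, take the residues in the $i$-th variable. The one-body factor of
the remaining variables becomes $G_kV(\cdot,s_k)=G_{k-1}$, which is regular at
$s_k$ and $-s_k$. All remaining contours may therefore be moved to one that
passes through these points. By symmetry we obtain $2k$ equal contributions, and
$2k/(2^kk!)=1/(2^{k-1}(k-1)!)$.
\end{proof}

From now on $a=\eps(1+\ii)$, with $\eps>0$ small. Then, for $j\leq N$ and
$m\in\Z$, the number $\Re(b_j-m)$ is not zero, and it is positive exactly when
$m<\rho_j$. We move $x$ to the left until it reaches $0$. By
Lemmas~\ref{poles} and~\ref{jump}, whenever $\Re s_{k+1}>0$,
\[
J_k(\Re s_{k+1})=J_k(0)+\sum_{\mu_{k+1}\leq\mu_k<\rho_k}
\Big(\Res_{v=s_k}G_k\Big)J_{k-1}(\Re s_k).
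\]
The same identity holds for $k=N$, with $I(a)$ on the left. We iterate it. In
each term $J_k(0)$ we take the imaginary axis as contour, and fold each integral
onto $\nu_i>0$. By~\eqref{Gk},
\[
\frac{G_k(\ii\nu)}{2\pi}=\frac\pi2\,
\frac{\nu\tanh\pi\nu}{(\sin^2\pi b_k+\sinh^2\pi\nu)\,\Gamma(1+b_N\pm\ii\nu)}
\prod_{j>k}d(s_j\pm\ii\nu).
\]

Let $W_N^a$ denote the expression~\eqref{W} with every $\rho_j$ replaced by
$b_j$, including in the coordinates $s_j=b_j-\mu_j$. The term $k=0$ requires
$\mu_1<\frac12$, so it consists of the single point $s=b$. The other terms are
indexed by the sectors of length at most $N$. Using~\eqref{res} we arrive at
\[
I(a)=\Big(\frac\pi2\Big)^N\Bigg[\frac{h(b)W^a_N(b)}{\prod_{j\leq N}\cos^2\pi b_j}
+\sum_{(k,\mu):\,\ell\leq N}\frac1{k!\prod_{j=k+1}^N\cos^2\pi b_j}
\int_{(0,\infty)^k}h\,W_N^a\,\dd\nu\Bigg].
\]
Now $\cos\pi b_j=\sin\pi(a-\theta(j-1))$, so that
\[
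\Gamma(a-\theta(j-1))^{-2}=\pi^{-2}\,\Gamma(1-a+\theta(j-1))^2\cos^2\pi b_j .
\]
Hence~\eqref{largea} becomes
\begin{equation}\label{smalla}
B_r(a)\,\E_N\big[e_r(T)f_a\big]=K(a)\Bigg[h(b)W_N^a(b)
+\sum_{(k,\mu):\,\ell\leq N}\frac1{k!}\prod_{j=0}^{k-1}\sin^2\pi(a-\theta j)
\int_{(0,\infty)^k}h\,W_N^a\,\dd\nu\Bigg],
\end{equation}
where $K(a)=C(2\pi)^{-N}\prod_j\Gamma(1-a+\theta(j-1))^2$ is continuous at $0$
and does not depend on $r$.

\subsection{Last step: removing the weight}
We claim that each integral in~\eqref{smalla} converges, as $\eps\to0$, to
$\int q_re^{-tH}W_N\,\dd\nu$. In $W_N^a$, the arguments of $d$ have real parts
bounded below by a positive constant, and $1/\Gamma$ is entire. So only the
denominators $\sin^2\pi b_k+\sinh^2\pi\nu_j$ need attention. The argument of the
complex number $\sin^2\pi b_k$ tends to $0$ if $\rho_k\notin\Z$, and to $\pi/2$
if $\rho_k\in\Z$. In both cases, for small $\eps$,
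\[
\big|\sin^2\pi b_k+\sinh^2\pi\nu\big|\geq\tfrac12\sinh^2\pi\nu .
\]
Since $\nu\tanh(\pi\nu)/\sinh^2\pi\nu$ is bounded, the claim follows by dominated
convergence.

Take $r=0$ in~\eqref{smalla}. The left-hand side tends to $1$, and every term of
the sum contains the factor $\sin^2\pi a$. Therefore $K(0)W_N(\rho)=1$.

Now take $1\leq r\leq N$, so that $h(b)=0$. Divide~\eqref{smalla} by $a^2$ and
let $\eps\to0$. We have $B_r(a)/a^2\to(\theta^{r-1}(r-1)!)^2$ and
$\sin^2(\pi a)/a^2\to\pi^2$. Consequently
\[
\big(\theta^{r-1}(r-1)!\big)^2\,\E_N[e_r(T)]
=\sum_{(k,\mu):\,\ell\leq N}\frac{\pi^2}{k!}\prod_{j=1}^{k-1}\sin^2(\pi\theta j)
\int_{(0,\infty)^k}q_r\,e^{-tH}\,\frac{W_N(s)}{W_N(\rho)}\,\dd\nu .
\]
By~\eqref{ratio}, this is~\eqref{er}. For $r>N$ both sides of~\eqref{er} vanish.
The case $r=1$ is~\eqref{mean}. Differentiating~\eqref{mean} in $t$, and
combining~\eqref{ito} with the case $r=2$, gives~\eqref{second}
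and~\eqref{noise}. This proves Theorem~\ref{main}.\qed

\section{Thick wires and localization}\label{sec:app}

\subsection{The thick wire limit}
\begin{proof}[Proof of Theorem~\ref{thick}]
Let $\kappa=\min(1,\theta)$. Since $\sum_jT_j^2+2\theta e_2(T)\geq\kappa g^2$,
equation~\eqref{ito} and Jensen's inequality give
$\frac{\dd}{\dd t}\E_N[g]\leq-\kappa\,\E_N[g]^2$. Hence
$\E_N[g]\leq1/(\kappa t)$ for every $N$. By Lemma~\ref{weights} and monotone
convergence in~\eqref{mean}, $\E_N[g]$ increases to
\begin{equation}\label{bound}
\int He^{-tH}\,\dd M_\infty\leq\frac1{\kappa t}.
\end{equation}
Complete monotonicity follows from the positivity of $M_N$.

For the other limits we bound $q_r$ in terms of $H$. If $j\leq k$, then
$\rho_j^2+\nu_j^2\leq H$. If $k<j\leq\ell$, then $1\leq\mu_j<\rho_j$, so
$H\geq\mu_j(2\rho_j-\mu_j)\geq\rho_j$. As $H\geq\frac14$, both $\rho_j^2$ and
$|s_j|^2$ are at most $4H^2$ for all $j\leq\ell$. Thus
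\[
P_m\coloneqq\sum_j\big(\rho_j^{2m}-s_j^{2m}\big)\qquad\text{satisfies}\qquad
|P_m|\leq m\,(4H^2)^{m-1}H .
\]
The left-hand side of~\eqref{qr} equals $\exp\sum_{m\geq1}P_m/(mz^m)$ for large
$z$. So $q_r$ is a polynomial in $P_1,\dots,P_r$ whose coefficients depend only
on $r$ and $\theta$. It follows that each integrand in
\eqref{mean}--\eqref{er} is bounded by a constant times $He^{-tH/2}$, uniformly
over all sectors. This function is $M_\infty$-integrable by~\eqref{bound}, and
dominated convergence concludes the proof.
\end{proof}

\subsection{The localized regime}
\begin{proof}[Proof of Theorem~\ref{localized}]
If $k\geq2$, then $H\geq\frac14+\rho_2^2$. If $k=1$ and $\mu\neq0$, then
$H\geq\frac14+\rho_2$. In both cases $H\geq\frac12$. By~\eqref{bound} at time
$1$, these sectors contribute at most $\kappa^{-1}e^{-(t-1)/2}$ to~\eqref{mean}
when $t\geq1$. In the remaining sector $H=\frac14+\nu^2$, and
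$\Gamma(\frac32\pm\ii\nu)=\pi H/\cosh\pi\nu$. Taking $n=1$ in~\eqref{omega}, we
get
\begin{equation}\label{leading}
\E_N[g]=2\pi\,\Gamma(\theta)\Gamma(\theta+1)\int_0^\infty
\frac{\nu\tanh\pi\nu}{\cosh\pi\nu}\,
\frac{R_N(s)\,e^{-t(1/4+\nu^2)}}{\Gamma(\theta+\frac12\pm\ii\nu)}\,\dd\nu
+O(e^{-t/2}),
\end{equation}
uniformly in $N$. For finite $N$ we have
$R_N(s)=\Gamma(\theta N+\frac12\pm\ii\nu)/(\Gamma(\theta N)\Gamma(\theta N+1))$
in this sector. The result follows from Laplace's method and
$\int_0^\infty\nu^2e^{-t\nu^2}\dd\nu=\frac14\sqrt\pi\,t^{-3/2}$.
\end{proof}

For $N=1$ there is no other sector, and~\eqref{leading} reduces to the classical
one-channel formula
$\E_1[g]=2\pi\int_0^\infty\nu\tanh(\pi\nu)\,e^{-t(1/4+\nu^2)}\,\dd\nu/\cosh\pi\nu$.

\subsection{The three classical indices}
In the next statement $\mathrm{th}(x)\coloneqq\tanh(\pi x/2)$, and $\sigma$
ranges over $\{-1,1\}^3$.

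\begin{proposition}\label{classical}
For $\beta=1$, with $p=l^2+x_1^2+x_2^2+1$,
\begin{multline*}
\E_\infty[g]=\frac\pi2\int_0^\infty\mathrm{th}(x)^2\,e^{-t(1+x^2)/4}\,\dd x\\
+8\sum_{l=3,5,\dots}\int_0^\infty\!\!\int_0^\infty
\frac{l(l^2-1)\,x_1\mathrm{th}(x_1)\,x_2\mathrm{th}(x_2)\;p\,e^{-tp/8}}
{\prod_\sigma(-1+\sigma_0l+\ii\sigma_1x_1+\ii\sigma_2x_2)}\,\dd x_1\dd x_2 .
\end{multline*}
For $\beta=2$,
\[
\E_\infty[g]=2\sum_{l=1,3,\dots}\int_0^\infty
\frac{l\,x\,\mathrm{th}(x)}{l^2+x^2}\,e^{-t(l^2+x^2)/4}\,\dd x .
\]
For $\beta=4$, with $p=l_1^2+l_2^2+x^2-1$,
\[
\E_\infty[g]=16\sum_{\substack{l_1,l_2=1,3,\dots\\ l_1+l_2\equiv2\ (\mathrm{mod}\ 4)}}
\int_0^\infty\frac{l_1l_2\,x(1+x^2)\,\mathrm{th}(x)\;p\,e^{-tp/4}}
{\prod_\sigma(-1+\ii\sigma_0x+\sigma_1l_1+\sigma_2l_2)}\,\dd x .
\]
\end{proposition}

The proof is given in Subsection~\ref{sub:classical}. Up to the units of length
and conductance, these are the $\sigma$-model expressions of~\cite{Zi,MMZ,BF}.
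The congruence condition at $\beta=4$ is the correction of Brouwer and Frahm,
who traced it to Kramers degeneracy. Here it comes directly from the list of
sectors.

\subsection{Some perspectives}
We have not determined the full law of $g$, nor the mean density of the
transmission eigenvalues. Both would require an analogue of~\eqref{key} for all
symmetric polynomials. We have also taken~\eqref{dmpk} as our starting point,
and we make no claim about its derivation from a microscopic Hamiltonian.

\section{Auxiliary computations}\label{sec:aux}

\subsection{Proof of Lemma~\ref{weights}}\label{sub:weights}
For $j>k$ we have $0<s_j\leq\rho_j$. For $k<i<j$, both $s_j-s_i$ and $s_j+s_i$
are at least $\theta$, so $d(s_j\pm s_i)>0$. The factors $V$, $d$ and $\Gamma$
that involve some $\nu_i$ are products of complex conjugate pairs. Hence
$\omega\geq0$.

Let $U_n(s)=W_n(s)/\prod_{j\leq n}\Gamma(\rho_{n+1}\pm s_j)$, and suppose that
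$s_{n+1}=\rho_{n+1}$. Since $\rho_{n+1}+\theta=\rho_{n+2}$ and
$\rho_{n+1}-\theta=\rho_n$,
\[
d(\rho_{n+1}+x)=\frac{\Gamma(1+\rho_{n+1}+x)\,\Gamma(\rho_{n+2}+x)}
{\Gamma(1+\rho_n+x)\,\Gamma(\rho_{n+1}+x)} .
\]
Applying this with $x=s_j$ and $x=-s_j$ shows that $s_1,\dots,s_n$ cancel from
$U_{n+1}/U_n$. What remains is
\[
\frac{U_{n+1}(s)}{U_n(s)}=\frac{\rho_{n+1}}
{\Gamma(1+\rho_{n+1}\pm\rho_{n+1})\,\Gamma(\rho_{n+2}\pm\rho_{n+1})}
=\frac1{\gamma_{n+1}} .
\]
So $\gamma_1\cdots\gamma_nU_n(s)$, and with it $\omega$, does not depend on
$n\geq\ell$. The same computation, started from $U_0=1$, gives
$\gamma_1\cdots\gamma_NU_N(\rho)=1$. Therefore
\[
\frac{W_N(s)}{W_N(\rho)}=\frac{U_N(s)}{U_N(\rho)}\,R_N(s)
=\gamma_1\cdots\gamma_N\,U_N(s)\,R_N(s),
\]
which is~\eqref{ratio}. Finally, for $\ell\leq N$, formula~\eqref{euler} gives
\[
R_N(s)=\prod_{j=1}^\ell\prod_{m\geq0}
\frac{(\rho_{N+1}+m)^2-\rho_j^2}{(\rho_{N+1}+m)^2-s_j^2}.
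\]
As $s_j^2\leq\rho_j^2<\rho_{N+1}^2$, each factor lies in $(0,1]$ and increases to
$1$ with $N$. By monotone convergence applied to the logarithms, so does the
product.\qed

\subsection{Proof of Proposition~\ref{classical}}\label{sub:classical}
Let
\[
\zeta(y)\coloneqq\frac{d(y-1)}{d(y)}=\frac{(y-1)(y-\theta)}{y\,(y+\theta-1)},
\qquad\text{so that}\qquad\frac{d(y+1)}{d(y)}=\zeta(-y).
\]
We view $\mu$ as a Young diagram with rows $k+1,k+2,\dots$. Adding a box in row
$i\leq n$ changes $s_i=y$ into $y-1$. By~\eqref{omega}, it multiplies $\omega$ by
$\Lambda\prod_{j\leq k}\zeta(y\pm\ii\nu_j)$, where
\[
\Lambda=\frac{y-1}y\cdot\frac{(\rho_n+y)(\rho_{n+1}+y-1)}{(1+\rho_n-y)(\rho_{n+1}-y)}
\prod_{k<j\leq n,\ j\neq i}\zeta(y\pm s_j).
\]
In each case below we compute $\omega$ at $\mu=0$ from~\eqref{omega} with $n=k$.
We then add boxes column by column. The product in $\Lambda$ telescopes, and we
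record its value.

\smallskip
\emph{The case $\beta=2$.} Only $k=1$ contributes, and $\mu$ is a column ending
in row $n\geq1$ (it is empty if $n=1$). With $y=n-\frac12$, the last box has
$\Lambda=y/(y-1)$. We find
\[
H=y^2+\nu^2,\qquad\omega=\frac{4y\,\nu\tanh\pi\nu}{(y^2+\nu^2)^2}.
\]
Substitute $l=2y$ and $x=2\nu$ in~\eqref{crossover}.

\smallskip
\emph{The case $\beta=1$.} Only $k=1,2$ contribute. For $k=1$ we must have
$\mu=0$, and $H\omega=\pi\tanh^2\pi\nu$; here we put $x=2\nu$. For $k=2$, the
diagram is a column ending in row $n\geq2$, and its last box has
$\Lambda=n(2n-1)/((n-2)(2n-3))$. We find
$H=\nu_1^2+\nu_2^2+\frac12n(n-1)+\frac14$ and
\[
\omega=\frac{n(n-1)(2n-1)}8\cdot
\frac{(\nu_1^2-\nu_2^2)\tanh\pi(\nu_1+\nu_2)\tanh\pi(\nu_1-\nu_2)}
{\prod_{j=1,2}\big(\nu_j^2+\frac14n^2\big)\big(\nu_j^2+\frac14(n-1)^2\big)}.
\]
Substitute $l=2n-1$, $x_1=2(\nu_1+\nu_2)$ and $x_2=2(\nu_1-\nu_2)$, and use the
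symmetries of the integrand.

\smallskip
\emph{The case $\beta=4$.} Only $k=1$ contributes, and $\mu$ has two columns
ending in rows $n_1\geq n_2\geq1$. Put $y_1=2n_1-1$ and $y_2=2n_2-2$. While the
second column is empty, the last box of the first has
$\Lambda=y_1^2/(y_1-2)^2$. The last box of the second column has
$\Lambda=(y_1^2-y_2^2)/(y_1^2-(y_2-2)^2)$, with an extra factor $2$ when $y_2=2$.
We find $H=\nu^2-\frac14+\frac12(y_1^2+y_2^2)$ and
\[
\omega=\frac{4\,(2-\mathbf 1_{y_2=0})\,(y_1^2-y_2^2)\,
\nu\big(\frac14+\nu^2\big)\tanh\pi\nu}
{\prod_{c=1,2}\big((y_c+\frac12)^2+\nu^2\big)\big((y_c-\frac12)^2+\nu^2\big)}.
\]
Substitute $x=2\nu$ and $\{l_1,l_2\}=\{y_1+y_2,\,y_1-y_2\}$. The factor
$2-\mathbf 1_{y_2=0}$ counts the orderings of this pair, and
$l_1+l_2=2y_1\equiv2\pmod4$.\qed

\begin{thebibliography}{99}

\bibitem{BBD} S. Bachmann, M. Butz and W. De Roeck,
\emph{Disordered quantum wires: microscopic origins of the DMPK theory and Ohm's
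law}, J. Stat. Phys. 148 (2012).

\bibitem{Be} C. W. J. Beenakker,
\emph{Random-matrix theory of quantum transport}, Rev. Mod. Phys. 69 (1997), 731.

\bibitem{BR} C. W. J. Beenakker and B. Rejaei,
\emph{Nonlogarithmic repulsion of transmission eigenvalues in a disordered wire},
Phys. Rev. Lett. 71 (1993), 3689.

\bibitem{BF} P. W. Brouwer and K. Frahm,
\emph{Quantum transport in disordered wires: equivalence of the one-dimensional
$\sigma$ model and the Dorokhov--Mello--Pereyra--Kumar equation},
Phys. Rev. B 53 (1996), 1490.

\bibitem{Bu} M. Butz,
\emph{Existence of a unique strong solution to the DMPK equation},
arXiv:1205.3396.

\bibitem{Ca} M. Caselle,
\emph{Distribution of transmission eigenvalues in disordered wires},
Phys. Rev. Lett. 74 (1995), 2776.

\bibitem{Do} O. N. Dorokhov,
\emph{Transmission coefficient and the localization length of an electron in $N$
bound disordered chains}, JETP Lett. 36 (1982), 318.

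\bibitem{Fr} K. Frahm,
\emph{Equivalence of the Fokker--Planck approach and the nonlinear $\sigma$ model
for disordered wires in the unitary symmetry class},
Phys. Rev. Lett. 74 (1995), 4706.

\bibitem{Ha} Z. N. C. Ha,
\emph{Exact dynamical correlation functions of Calogero--Sutherland model and
one-dimensional fractional statistics}, Phys. Rev. Lett. 73 (1994), 1574.

\bibitem{Hu} A. H\"uffmann,
\emph{Disordered wires from a geometric viewpoint}, J. Phys. A 23 (1990), 5733.

\bibitem{MPK} P. A. Mello, P. Pereyra and N. Kumar,
\emph{Macroscopic approach to multichannel disordered conductors},
Ann. Phys. 181 (1988), 290.

\bibitem{MMZ} A. D. Mirlin, A. M\"uller-Groeling and M. R. Zirnbauer,
\emph{Conductance fluctuations of disordered wires: Fourier analysis on
supersymmetric spaces}, Ann. Phys. 236 (1994), 325.

\bibitem{Ne} Yu. A. Neretin,
\emph{Plancherel formula for Berezin deformation of $L^2$ on Riemannian symmetric
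space}, J. Funct. Anal. 189 (2002); arXiv:math/9911020.

\bibitem{Op} E. M. Opdam,
\emph{Harmonic analysis for certain representations of graded Hecke algebras},
Acta Math. 175 (1995), 75--121.

\bibitem{S1} B. Schapira,
\emph{Contributions to the hypergeometric function theory of Heckman and Opdam:
sharp estimates, Schwartz space, heat kernel}, Geom. Funct. Anal. 18 (2008).

\bibitem{S2} B. Schapira,
\emph{The Heckman--Opdam Markov processes},
Probab. Theory Related Fields 138 (2007); arXiv:math/0605020.

\bibitem{St} J. V. Stokman,
\emph{On BC type basic hypergeometric orthogonal polynomials},
Trans. Amer. Math. Soc. 352 (2000); arXiv:q-alg/9707005.

\bibitem{WW} D. Wang and T. Wolfs,
\emph{Invariant pseudo-unitary matrix ensembles and local statistics and
conductance fluctuations of the DMPK ensemble}, arXiv:2610.27532.

\bibitem{WY} D. Wang and D. Yao,
\emph{Biorthogonal polynomials related to quantum transport theory of disordered
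wires}, arXiv:2307.03720.

\bibitem{Zh} G. Zhang,
\emph{Spherical transform and Jacobi polynomials on root systems of type BC},
Int. Math. Res. Not. (2005); arXiv:math/0503735.

\bibitem{Zi} M. R. Zirnbauer,
\emph{Super Fourier analysis and localization in disordered wires},
Phys. Rev. Lett. 69 (1992), 1584.

\end{thebibliography}

\end{document}
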